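# Stability and critical velocity of kink trains at a barrier in multiple sine-Gordon models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kink trains of the multiple sine-Gordon (MsG) model in a medium with a rectangular barrier of height $\delta$. We find a necessary and sufficient condition for the nonlinear stability of a static train, for barriers of any size and without non-degeneracy assumptions. Kink–antikink trains are always unstable, and every barrier carries both stable and unstable kink–kink trains. Above an explicit speed, a moving kink–kink train crosses any barrier for all time. For a weak barrier we determine the critical velocity, which is linear in $|\delta|$. Over times of order $\delta^{-2}$, slower trains are stopped and faster trains pass. Integrability is not used.

**Keywords:** multiple sine-Gordon, kink train, nonlinear stability, pinning, critical velocity.

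## I. Introduction

Periodic arrays of kinks describe fluxon lattices in Josephson junctions, charge density waves and chains of domain walls. Real samples contain defects. One therefore wants to know which arrays a defect can hold at rest, and how fast an array must move to get through.

Peyravi, Riazi and Javidan [1] examined these questions for the MsG model with a thin layer of inhomogeneity. They derived the pressure jump at the edges of the layer and computed outgoing trains numerically. From their simulations they concluded that barriers of finite amplitude do not destabilize trains.

Earlier rigorous work concerns single fronts or uniform media. Fronts pinned by a finite inhomogeneity were analysed in [2, 3], where stability is read from a length–energy curve. Point defects were treated in [4]. In a uniform medium, for periodic potentials with two critical points per period, subluminal step-like trains are spectrally stable and subluminal oscillating trains are unstable [5]. Nonlinear stability of periodic waves under localized perturbations was recently obtained for the uniform complex Klein–Gordon and KdV equations [6]. Overdamped phase equations of Adler type [7] are familiar models of sliding density waves [8], and friction caused by outgoing waves goes back to Lamb [9].

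We replace the numerical picture of [1] by four theorems.

1. The stability of every static train is decided by an ordinary differential equation on the barrier. This corrects the stability conclusion of [1].
2. The pressures for which a stable train exists are characterized exactly.
3. Sufficiently fast trains cross any barrier forever.
4. A weak barrier has an explicit critical velocity, above which the flux of kinks follows an Adler law.

To our knowledge, none of these results was previously available for periodic trains. The tools we adapt are classical: Weierstrass fields of extremals, the Bogomolny decomposition [10], the passage from linear to nonlinear instability [11], Whitham's averaged coefficients [12] and relative energy estimates [13].

Section II collects the basic identities. Section III treats static trains, and Section IV moving ones. Section V states what remains open.

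## II. Basic properties of the multiple sine-Gordon system with a barrier

Let $\chi$ be the indicator function of $(0,L)$. The model of [1] is

$$\phi_{tt}-\phi_{xx}+V_\phi=0,\qquad V(x,\phi)=U(\phi)+\delta\chi(x)W(\phi),\tag{1}$$

$$W=1-\cos N\phi,\qquad U=1-\cos\phi+\epsilon W .$$

Here $N\ge1$ is an integer, $\epsilon\ge0$, $\epsilon+\delta\ge0$ and $\delta\ne0$.

The nonlinearity is globally Lipschitz. Data in $H^1_{\rm loc}\times L^2_{\rm loc}$ therefore give unique global solutions, with continuous dependence and propagation speed at most one. Regularity in $H^2_{\rm loc}\times H^1_{\rm loc}$ is preserved. We compute with such solutions and extend integrated identities by density.

With $e=\frac12(\phi_t^2+\phi_x^2)+U$, $m=-\phi_t\phi_x$ and $\sigma=e-2U$, the energy and momentum balances are

$$e_t+m_x=-\delta\chi\,\partial_tW(\phi),\qquad m_t+\sigma_x=\delta\chi\,\partial_xW(\phi).\tag{2}$$

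For a static solution, the pressure $\frac12\phi_x^2-V$ is constant on each of the three regions. We write $P_-$ for its value on $x<0$ and $P_+$ for its value on $x>L$.

A *static train* is a static solution whose two ends are non-constant and periodic modulo $2\pi$. An end with negative pressure oscillates and is a kink–antikink ($k\tilde k$) train. An end with positive pressure is step-like. It satisfies $\phi_x=p_\pm(\phi)$ for kinks ($kk$) or $\phi_x=-p_\pm(\phi)$ for antikinks, where

$$p_\pm=\sqrt{2(U+P_\pm)} .$$

Suppose that $\Pi(x,\phi)$ satisfies $\Pi_x+\Pi\Pi_\phi=V_\phi$ in some region. This says that the solutions of $\phi_x=\Pi$, called its *leaves*, are static solutions. For a solution of (1) put

$$r=\phi_x-\Pi(x,\phi),\qquad q=\tfrac12(\phi_t^2+r^2).$$

Then $r_x=\phi_{tt}-\Pi_\phi r$ and $r_t=\phi_{tx}-\Pi_\phi\phi_t$. Hence, for any smooth $g(x,\phi)$,

$$q_t=(\phi_tr)_x,\tag{3}$$

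$$(g\phi_t)_t-(gr)_x=g_\phi(\phi_t^2-r^2)-(g_x+\Pi g_\phi-\Pi_\phi g)\,r .\tag{4}$$

The flux in (3) obeys $|\phi_tr|\le q$.

## III. The effect of a barrier on static trains

By the symmetry $\phi\to-\phi$, a step-like left end may be taken to be of type $kk$. Fix $P_->0$, and let $\phi_a$ be the static solution with $\phi_a(0)=a$ and $\phi_a'(0)=p_-(a)$. Continuity of $\phi_a$ and $\phi_a'$ gives, as in [1], the inner pressure $P_--\delta W(a)$ and the outgoing pressure

$$P_{\rm out}(a)=P_-+\delta\,[W(\phi_a(L))-W(a)].\tag{5}$$

This function is real analytic and $2\pi$-periodic.

**Lemma 1.** *$P_{\rm out}$ is never constant.*

*Proof.* Suppose it is constant, and put $b(a)=\phi_a(L)$. Since $b(a+2\pi)=b(a)+2\pi$, both $W(a)$ and $W(b(a))$ have range $[0,2]$. By (5) they coincide, so for each $a$ one of $b(a)\pm a$ lies in $(2\pi/N)\mathbb Z$. Analyticity and the shift relation force $b(a)=a+\Delta$ for a constant $\Delta$.

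For $a$ near $0$ the inner pressure is positive. Thus $\Delta>0$ and

$$L=\int_a^{a+\Delta}\frac{d\phi}{\sqrt{2\,[U(\phi)+\delta W(\phi)+P_--\delta W(a)]}} .$$

Differentiating at $a=0$, where $W'=0$, gives $U(\Delta)+\delta W(\Delta)=0$. Hence $\Delta\in2\pi\mathbb Z$. The integral then runs over whole periods and is a strictly monotone function of $W(a)$, so it cannot be constant. ∎

Now let $\phi_*=\phi_{a_*}$ be a static train with right end $\phi_*'=s\,p_+(\phi_*)$, where $s=\pm1$ and $P_+>0$. Define

$$w=\partial_a\phi_a\big|_{a=a_*},\qquad G(a)=\phi_a'(L)-s\,p_+(\phi_a(L)).$$

Then $G(a_*)=0$ and $P_{\rm out}-P_+=\frac12G\,(G+2sp_+)$. Near $a_*$, therefore, $G$ has the sign of $s(P_{\rm out}-P_+)$.

We measure the distance from $\phi_*$ by

$$D=\|\phi_t\|_{L^2(\mathbb R)}+\|\phi-\phi_*\|_{H^1(0,L)}+\|\phi_x-p_-(\phi)\|_{L^2(-\infty,0)}+\|\phi_x-sp_+(\phi)\|_{L^2(L,\infty)} .$$

Perturbations that are small in $H^1\times L^2$ have small $D$. The distance also allows a slow variation of the phase far from the barrier. If $D(0)$ is finite, then $D(t)$ is finite and continuous, because (3) controls its tails. We call $\phi_*$ *stable* if $\sup_{t\ge0}D(t)\to0$ as $D(0)\to0$.

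**Theorem 1.**

*(a) A static solution with a $k\tilde k$ end is unstable. There are $c_0>0$ and perturbations, arbitrarily small in $H^1\times L^2$, for which $\sup_t\|\phi_t\|_{L^2}\ge c_0$.*

*(b) A static train with two step-like ends is stable if and only if $w>0$ on $[0,L]$ and $sP_{\rm out}$ is strictly increasing near $a_*$.*

*Proof.* In either case denote the solution by $\phi_*$, and let $H=-\partial_x^2+V_{\phi\phi}(x,\phi_*)$ on $L^2(\mathbb R)$.

*Step 1: negative spectrum gives the instability in (a).* Let $\inf\operatorname{spec}H=-\lambda^2<0$. By the spectral theorem, the linearized flow on $H^1\times L^2$ has norm at most $Ce^{\lambda t}$. The nonlinear remainder has $L^2$ norm at most $C\|\phi-\phi_*\|_{H^1}^2$.

For large $T$, choose a real unit vector $y$ with spectral support in $[-\lambda^2,-(\lambda-1/T)^2]$. Take the data $(\phi_*,\eta e^{-\lambda T}y)$, with $\eta$ small and independent of $T$. Duhamel's formula and a continuity argument bound the perturbation by $C\eta e^{\lambda(t-T)}$ on $[0,T]$. They bound its deviation from the linear solution by $C\eta^2e^{2\lambda(t-T)}$.

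The linear velocity at time $T$ is $\eta e^{-\lambda T}\cosh(T\sqrt{-H})\,y$, whose norm is at least $\eta/6$. Hence $\|\phi_t(T)\|_{L^2}\ge\eta/6-C\eta^2$. Fix $\eta$ and let $T\to\infty$.

*Step 2: $H$ has negative spectrum in case (a), and also if $w$ vanishes in $[0,L]$.* Suppose its quadratic form $Q$ is non-negative.

In case (a), let $y=\phi_*'$ between consecutive zeros $x_1<x_0$ on the oscillating end, and $y=0$ elsewhere. Then $Q(y,y)=0$. For a bump $\zeta$ at $x_0$, however, $Q(y,\zeta)=y'(x_0-)\zeta(x_0)\ne0$. This contradicts the Cauchy–Schwarz inequality.

If $w(x_0)=0$, take $y=\omega(x/R)w$ for $x<x_0$ and $y=0$ afterwards. Here $\omega$ is a smooth cutoff equal to one near zero. On $x<0$ the function $w=p_-(\phi_*)/p_-(a_*)$ is bounded, so

$$Q(y,y)=R^{-2}\int_{-\infty}^{0}\omega'(x/R)^2w^2\,dx=O(1/R).$$

But $Q(y,\zeta)$ is a fixed non-zero number. The same contradiction follows as $R\to\infty$.

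*Step 3: a conserved quantity.* It remains to treat $w>0$ on $[0,L]$. The graphs of $\phi_a$, for $a$ near $a_*$, then fill a neighbourhood of the graph of $\phi_*$ over $[0,L]$ without crossing. Define $\Pi(x,\phi_a(x))=\phi_a'(x)$ there. Put $\Pi=p_-$ for $x<0$ and $\Pi=sp_+$ for $x>L$.

This field is continuous at $x=0$ and jumps at $x=L$. With $b_*=\phi_*(L)$, define $j$ by

$$j'(b)=\Pi(L-,b)-\Pi(L+,b),\qquad j(b_*)=0 .$$

Integrating (3) on both sides of $L$ shows that

$$\mathcal E=\int_{\mathbb R}q\,dx+j(b(t)),\qquad b(t)=\phi(t,L),\tag{6}$$

is conserved while the graph of $\phi$ over $[0,L]$ stays in the neighbourhood.

We have $j'(\phi_a(L))=G(a)$. By Lemma 1, $j$ is analytic and non-constant. It has a strict local minimum at $b_*$ exactly when $sP_{\rm out}$ is strictly increasing near $a_*$.

*Step 4: a minimum gives stability.* If $D(0)$ is small, so is $\mathcal E$. Both terms of (6) are non-negative, so $\int q$ and $|b-b_*|$ remain small. Apply Gronwall's inequality, starting from $x=L$, to

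$$(\phi-\phi_*)_x=\Pi(x,\phi)-\Pi(x,\phi_*)+r .$$

It gives $\|\phi-\phi_*\|_{H^1(0,L)}\le C(|b-b_*|+\|r\|_{L^2})$. The graph therefore never leaves the neighbourhood, and $D$ remains small.

*Step 5: otherwise the train is unstable.* There are now points $b_0$ arbitrarily near $b_*$ with $j(b_0)<0$. Start at rest from the leaf through $(L,b_0)$. Then $D(0)=O(|b_0-b_*|)$ and $\mathcal E=j(b_0)$.

Suppose that $D(t)\le\eta$ for all $t\ge0$, with $\eta$ small and independent of $b_0$. By (6), $j(b(t))\le j(b_0)<0$. Hence $j'(b(t))$ has a fixed sign and stays away from zero. Analyticity also gives

$$\int q\le|j(b)|\le|b-b_*|\,|j'(b)|\le C\eta\,|j'(b)| .$$

We choose $g$ with $g_x+\Pi g_\phi=\Pi_\phi g$, continuous at $x=0$ and equal to one at $x=L$:

- In the barrier, $g=\partial_a\phi_a(x)/\partial_a\phi_a(L)$ on the leaf $\phi_a$.
- For $x>L$, $g=p_+(\phi)/p_+(b)$ on the leaf through $(L,b)$.
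- For $x<0$, $g=k(a)p_-(\phi)$ on the leaf through $(0,a)$. Here $k$ is smooth, compactly supported and equal to $[p_-(a)\,\partial_a\phi_a(L)]^{-1}$ near $a_*$.

The $\phi$-derivative of the label of an outer leaf is a ratio of two values of $p_\pm$. So $g$ and $g_\phi$ are bounded.

For $I(t)=\int\omega(x/R)\,g\phi_t\,dx$, identity (4) gives

$$|\dot I+j'(b)|\le C\int q+CR^{-1/2}\le C\eta\,|j'(b)|+CR^{-1/2}.$$

With $\eta$ small and $R$ large, $|I|$ grows linearly in time. But $|I|\le CR^{1/2}$, a contradiction. ∎

The criterion is easy to evaluate, since

$$P_{\rm out}'(a_*)=\delta N\,[w(L)\sin N\phi_*(L)-\sin Na_*].$$

If $\phi_*'>0$ on the barrier, differentiating the inner pressure in $a$ yields

$$w(x)=\phi_*'(x)\Big[\frac1{\phi_*'(0)}-\delta N\sin(Na_*)\int_0^x\frac{dy}{\phi_*'(y)^2}\Big].$$

We next determine when stable trains exist.

**Theorem 2.** *Given $P_\pm>0$ and $s$, a stable train with these ends exists if and only if $G$ takes both signs. In that case an unstable one exists too. For $s=1$ and fixed $P_-$, the admissible $P_+$ form an open interval containing $P_-$. If $P_->2|\delta|$, this interval is $(\min P_{\rm out},\max P_{\rm out})$.*

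*Proof.* By Theorem 1, $G$ crosses zero upwards at a stable train. If the periodic analytic function $G$ takes both signs, it also has a downward crossing, which is an unstable train.

Trains with the given ends are the critical points on $H^1(0,L)$ of

$$J(\phi)=\int_0^L\big(\tfrac12\phi_x^2+V\big)dx+\int_0^{\phi(0)}p_--s\int_0^{\phi(L)}p_+ .$$

Every local minimizer is stable. Indeed, its second variation is non-negative, so the argument of Step 2, without the cutoff, gives $w>0$. Moreover $\partial_aJ(\phi_a)=G(a)\,\partial_a\phi_a(L)$, so $J(\phi_a)=j(\phi_a(L))+\text{const}$. Thus $j$ has a local minimum, which is strict by analyticity.

Suppose $G(a_1)<0<G(a_2)$. Add a multiple of $2\pi$ to $a_2$ so that $\phi_{a_1}<\phi_{a_2}$ on $[0,L]$. By the direct method, $J$ has a minimizer $\phi$ among functions lying between these two. We show that it touches neither.

Near a contact with $\phi_{a_1}$, upward variations are admissible. Hence $z=\phi-\phi_{a_1}\ge0$ satisfies $z''\le Cz$ there.

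- A contact at $L$ also requires $z'(L)\ge-G(a_1)>0$, which contradicts $z\ge0$.
- A contact at $0$ also requires $z'(0)\le0$. There, and at interior contacts, the strong maximum principle makes $z$ vanish nearby.

The contact set is thus open, closed and omits $L$, so it is empty. The upper obstacle is treated in the same way. Hence $\phi$ is a local minimizer.

If $s=1$ and $P_+=P_-$, then $J$ is invariant under $\phi\to\phi+2\pi$ and coercive modulo this shift. It has a global minimizer, so $P_+=P_-$ is admissible. The condition $\min G<0<\max G$ defines an open interval because $G$ decreases continuously with $P_+$.

Finally, if $P_->2|\delta|$, then $\phi_a'(L)>0$ and $P_{\rm out}(a)>0$ for all $a$. In that case $G$ has the sign of $P_{\rm out}-P_+$. ∎

The incoming trains displayed in [1] have $P_-<0$, so the static profiles shown there are unstable. That instability comes from the uniform medium. The unstable $kk$ trains of Theorem 2 are due to the barrier, since without it (3) conserves $\int q$. They occur however thin or weak the barrier is.

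## IV. Moving train–barrier interaction

Fix $P>0$ and put $p=\sqrt{2(U+P)}$. Let $\Phi'=p(\Phi)$ with $\Phi(0)=0$. This $kk$ train has wavelength $\Lambda=\int_0^{2\pi}d\phi/p$. We solve (1) with the Cauchy data of the free train

$$\Phi\big(\gamma(x-vt)-X_0\big),\qquad 0\le v<1,\qquad\gamma=(1-v^2)^{-1/2}.$$

Define the displacement $\psi$ by $\phi=\Phi(x-\psi)$, and set

$$X(t)=\psi(t,0),\qquad n(t)=\frac{X(t)-X_0}{\Lambda}.$$

Up to an error less than one, $n(t)$ is the topological charge that has crossed $x=0$. Without the barrier, $\Lambda n=\gamma vt$.

**Theorem 3.** *For every barrier and all $t\ge0$,*

$$|\Lambda n(t)-\gamma vt|^2\le\frac{|\delta|}{2P}(vt+L)(t+L).\tag{7}$$

*In particular, if $v/(1-v^2)>|\delta|/(2P)$, then $\liminf_{t\to\infty}n(t)/t>0$.*

*Proof.* Let $\theta=\Phi^{-1}(\phi)-\gamma(x-vt)+X_0$. It has zero Cauchy data and vanishes for $x\le-t$ and for $x\ge L+t$. Put

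$$Q^0=\gamma(e+P-vm)-p\phi_x,\qquad Q^1=\gamma\big(m-v(\sigma-P)\big)+p\phi_t .$$

By (2),

$$Q^0_t+Q^1_x=-\gamma\delta\chi\,(\partial_t+v\partial_x)W(\phi).$$

Substituting $\phi_x=p(\gamma+\theta_x)$ and $\phi_t=p(\theta_t-\gamma v)$ gives

$$Q^0\pm Q^1=\tfrac12\gamma(1\mp v)\,p^2(\theta_t\mp\theta_x)^2 .$$

Integrate the balance over the backward light triangle with apex $(t,x_0)$, where $0\le x_0\le L$. Since $0\le W\le2$, the source contributes at most $2\gamma|\delta|(L+vt)$.

The fluxes through the right and left sides are the time integrals of $Q^0+Q^1$ and $Q^0-Q^1$. Each contains the square of the derivative of $\theta$ along that side. On each side, $\theta$ goes from zero to $\theta(t,x_0)$ within a time $(t+L)/2$. Cauchy–Schwarz and $p^2\ge2P$ therefore give

$$\frac{4\gamma P\,\theta(t,x_0)^2}{t+L}\le2\gamma|\delta|(L+vt).$$

At $x_0=0$ this is (7). At $x_0=L$ it gives the same bound for the kinks leaving the barrier. ∎

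For weak barriers we can locate the threshold itself. Define

$$S=\int_0^{2\pi}p\,d\phi,\qquad M=\int_0^{2\pi}\frac{d\phi}{p^3},\qquad \mu=\frac S\Lambda,\qquad\kappa=\frac\Lambda M .$$

The sound speed of the train is $c=\sqrt{\kappa/\mu}$, and $c\le1$ by Cauchy–Schwarz. Its impedance is $Z=\mu c=\sqrt{S/M}$. Set

$$f(X)=W(\Phi(-X))-W(\Phi(L-X)),\qquad v_c=\frac{|\delta|\max f}{2Z}.\tag{8}$$

The function $f$ is $\Lambda$-periodic. Since $W\circ\Phi$ is even, $f(L-X)=-f(X)$, so $\min f=-\max f$.

Also, $v_c>0$ unless $L\in\Lambda\mathbb Z$. Indeed, if $f\equiv0$, then $W(\Phi(L))=0$. Comparing second derivatives of $W\circ\Phi$ at $0$ and $L$ then gives $U(\Phi(L))=0$.

**Theorem 4.** *Fix $N,\epsilon,L,P$ and $u\ge0$, and let $v=u|\delta|$. There are $\eta,C>0$ such that the following hold for all small $|\delta|$ and every $X_0$.*

*(a) If $v<v_c$, then $|n(t)|<2$ for $0\le t\le\eta\delta^{-2}$.*

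*(b) If $v>v_c$, then $\Lambda n(t)\ge\frac12(v-v_c)t$ for $|\delta|^{-1}\le t\le\eta\delta^{-2}$. Moreover, for $|\delta|^{-1}\le t\le|\delta|^{-4/3}$,*

$$n(t)=\frac t\tau\Big(1+O(|\delta|t^{3/4})\Big)+O(1),\qquad \tau=\int_0^\Lambda\frac{dX}{v-\delta f(X)/2Z}.\tag{9}$$

*(c) For all $t\ge|\delta|^{-1}$,*

$$\Lambda n(t)\ge\big(v-|\delta|/Z-C|\delta|^{5/4}\big)\,t .$$

During the time interval in (a), a free train with $u>0$ would carry of order $1/|\delta|$ kinks past the origin. In (9), $\tau$ is the time per kink for the Adler equation $2Z(\dot X-v)=-\delta f(X)$.

We first prepare some identities. Write $d=|\delta|$, and use $r=\phi_x-p(\phi)$ and $q=\frac12(\phi_t^2+r^2)$ on the whole line. Then

$$\psi_t=-\phi_t/p,\qquad\psi_x=-r/p,\qquad(q+\delta\chi W)_t=(\phi_tr)_x .$$

Let $E_\ell(t)$ be the supremum of $\int_Iq\,dx$ over intervals $I$ of length $\ell$ and times in $[0,t]$. Initially $q\le Cd^2$. Integration over a backward light trapezoid gives

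$$E_\ell(t)\le C\big(d^2(\ell+t)+d\big).\tag{10}$$

The drag on the train is $F(t)=\delta[W(\phi(t,0))-W(\phi(t,L))]$. Since $|\psi(t,L)-X(t)|\le CE_1(t)^{1/2}$,

$$|F-\delta f(X)|\le Cd\,E_1(t)^{1/2}.\tag{11}$$

By the choice of $\mu$ and $\kappa$, there are $2\pi$-periodic functions $A$ and $B$ with

$$A'=p-\frac\mu p,\qquad B'=\frac1{p^3}-\frac1{\kappa p}.$$

Put $g_1=A/p$ and $g_2=\kappa pB$. Direct differentiation gives $(g_1\phi_t)_x-(g_1r)_t=A'\phi_t$. Since $m=-p\phi_t-r\phi_t$, we have everywhere

$$m-\mu\psi_t=(g_1r)_t-(g_1\phi_t)_x+O(q).\tag{12}$$

Next, $\sigma-P=pr+q$ and $pr+\kappa\psi_x=-\kappa p^2B'r$. Thus (4) gives, outside the barrier,

$$\sigma-P+\kappa\psi_x=(g_2\phi_t)_t-(g_2r)_x+O(q).\tag{13}$$

These identities require no smallness of $\phi_t$ or $r$.

**Lemma 2.** *For $t\ge0$, $\ell\ge1$ and $E=E_\ell(t)$,*

$$\Big|2Z\big(X(t)-X_0-vt\big)+\int_0^tF\Big|\le C\Big[\frac{tE}\ell+\frac{tE^{1/2}}{\ell^{3/2}}+(\ell E)^{1/2}+d\ell+d^3t\Big].\tag{14}$$

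*Proof.* The average of $\psi$ over $(0,\ell)$ differs from $X$ by at most $C(\ell E)^{1/2}$. Its time derivative is at most $C(E/\ell)^{1/2}$ in size. Hence

$$|X(t')-X(t)|\le C(\ell E)^{1/2}\qquad\text{for }\max(0,t-\ell)\le t'\le t .\tag{15}$$

Together with $|F|\le2d$, this settles the case $t\le\ell$.

For $t>\ell$, choose a smooth non-increasing $h$ equal to one on $(-\infty,t-\ell]$ and zero on $[t,\infty)$, with $|h'|\le C/\ell$ and $|h''|\le C/\ell^2$. Fix a smooth $\rho\ge0$ that vanishes on $[0,L]$ and equals $|x|$ for $|x|\ge L+1$. Test the momentum balance with $\zeta(t',x)=h(t'+\rho(x)/c)$:

$$\iint_{t'>0}\big[m\zeta_t+(\sigma-P)\zeta_x\big]+\int m\zeta\big|_{t'=0}\,dx=\int_0^thF\,dt'.\tag{16}$$

The right side is $\int_0^tF+O(d\ell)$.

The initial $m$ is periodic, of size $O(d)$ and with mean $\gamma^2v\mu$. The total variation of $\zeta(0,\cdot)$ is bounded. So the initial term in (16) is $2Zvt+O(d\ell+d^3t)$.

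Insert (12) and (13) in the double integral. This is allowed because $\zeta_x=0$ on the barrier. At each time, $\nabla\zeta$ is supported in a bounded number of intervals of length $\ell$. The errors are as follows.

- The $O(q)$ terms contribute at most $CtE/\ell$.
- The derivative terms are integrated by parts, using $|\nabla^2\zeta|\le C|h''|+C|h'|\mathbf 1_{|x|\le L+1}$. They contribute at most $CtE^{1/2}\ell^{-3/2}+CE^{1/2}$, plus $Cd$ from $t'=0$.
- In the remaining integral $\iint(\mu\psi_t\zeta_t-\kappa\psi_x\zeta_x)$, replacing $\rho$ by $|x|$ costs at most $CE^{1/2}$.

After this replacement, the integrand on $\pm x>0$ is $\mu h'(\psi_t\mp c\psi_x)$. Integration along the lines $t'+|x|/c=y$ gives

$$Z\int h'(y)\,[2X(y)-\psi(0,cy)-\psi(0,-cy)]\,dy .$$

Now $\psi(0,x)=X_0+(1-\gamma)x$. By (15), the last expression equals $-2Z(X(t)-X_0)+O((\ell E)^{1/2})$. Substitution in (16) proves (14). ∎

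The bound (10) grows with time. The next lemma shows that the local energy stays of order $d$ while only a bounded number of kinks has passed.

**Lemma 3.** *There is $\eta_0>0$ such that, for small $d$ and $t\le\eta_0d^{-2}$,*

$$E_{1/d}(t)\le Cd\Big(1+\max_{[0,t]}|X-X_0|\Big).$$

*Proof.* We compare $\phi$ with a train brought to rest behind two outgoing sound fronts. Fix a smooth step $h$ equal to one on $(-\infty,-2]$ and zero on $[-1,\infty)$. Put

$$\alpha=v\,h\big(d(t-|x|/c)\big),\qquad\beta=\operatorname{sgn}(x)\,\frac{v-\alpha}c .$$

For $x\ne0$ we have $\beta_t=\alpha_x$ and $\kappa\beta_x=\mu\alpha_t$. At $x=0$, $\kappa\beta$ jumps by $2Zv$. For small $d$, $\alpha$ vanishes near the barrier.

Choose $R\in[2d^{-2},3d^{-2}]$ with $2\gamma R\in\Lambda\mathbb Z$. For $t\le d^{-2}$, the solution at $x=\pm R$ is the free train, with the same phase modulo $2\pi$ at both points. There $\alpha=v$ and $\beta=0$. Define

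$$\mathcal F=\int_{-R}^R\Big[q+\delta\chi W-\alpha m-\kappa\beta\psi_x+\tfrac12(\mu\alpha^2+\kappa\beta^2)\Big]dx,$$

$$\tilde q=\tfrac12(\phi_t+\alpha p)^2+\tfrac12(r+\kappa\beta/p)^2 .$$

The integrand of $\mathcal F$ minus $\tilde q$ is

$$\delta\chi W+\alpha\phi_tr-\tfrac12\alpha^2pA'-\tfrac12\kappa^2\beta^2pB' .$$

By (10), $\int_{-R}^Rq\le C$, and so $\int_{-R}^R|r|\le C/d$. Write $pA'=\partial_xA(\phi)-A'r$, and similarly for $B$. The functions $\alpha^2$ and $\beta^2$ have size and total variation $O(d^2)$. Integration by parts gives

$$\Big|\mathcal F-\int_{-R}^R\tilde q\,dx\Big|\le Cd .\tag{17}$$

Initially $\tilde q\le Cd^2$ for $|x|\le2/d$, and $\tilde q\le Cd^4$ elsewhere. Thus $\mathcal F(0)\le Cd$.

When we differentiate $\mathcal F$, the fluxes at $\pm R$ cancel. The last term of $\mathcal F$ contributes $\kappa\int(\alpha\beta)_x\,dx=0$. What remains is

$$\dot{\mathcal F}=2Zv\dot X-\int\big[\alpha_t(m-\mu\psi_t)+\alpha_x(\sigma-P+\kappa\psi_x)\big]dx .$$

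We have $|\nabla\alpha|\le Cd^2$ and $|\nabla^2\alpha|\le Cd^3$. These derivatives are supported in two intervals of length at most $1/d$, away from the barrier.

Integrate in time, insert (12) and (13), and integrate by parts. With $E=E_{1/d}(t)$, the last term contributes at most

$$C\big[td^2E+(td^2+d)(dE)^{1/2}\big].$$

Finally, $q\le2\tilde q+Cd^2$. Using (17) at all times up to $t$, we obtain

$$E\le Cd\Big(1+\max_{[0,t]}|X-X_0|\Big)+C(td^2+d)E .$$

The last term is absorbed when $\eta_0$ and $d$ are small. ∎

*Proof of Theorem 4.* (a) Since $0\le v<v_c$, there are closed intervals $I_\pm$, of fixed positive length less than $\Lambda$, on which

$$\pm\big(v-\delta f/2Z\big)\ge c_1d$$

for some $c_1>0$.

Suppose that $|X-X_0|$ first reaches $2\Lambda$ at a time $t_*\le\eta d^{-2}$, where $\eta\le\min(\eta_0,1)$. Lemma 3 gives $E_{1/d}(t_*)\le Cd$. Apply Lemma 2 with $\ell=\eta^{1/2}/d$, and use (11). For $t\le t_*$,

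$$\Big|X(t)-X_0-\int_0^t\Big(v-\frac F{2Z}\Big)dt'\Big|\le C\eta^{1/4},\qquad|F-\delta f(X)|\le Cd^{3/2},$$

with $C$ independent of $\eta$.

If $X(t_*)=X_0+2\Lambda$, then during some time interval $X$ stays in a translate of $I_-$ by a multiple of $\Lambda$ and crosses it from left to right. Throughout that interval $v-F/2Z\le0$. Hence $|I_-|\le2C\eta^{1/4}$, which is false for small $\eta$. The case $X(t_*)=X_0-2\Lambda$ is excluded in the same way using $I_+$.

(b), (c) Let $T\ge1/d$ and $\ell=\max(d^{2/3}T,T^{1/2})$. By (10), $E_\ell(T)\le Cd^2T$. For $t\le T$, Lemma 2 yields

$$\Big|2Z\big(X(t)-X_0-vt\big)+\int_0^tF\Big|\le C\big(d^{4/3}T+dT^{3/4}\big).$$

Taking $T=t$ and using $|F|\le2d$ proves (c).

Now put

$$Y(t)=X_0+\int_0^t\Big(v-\frac{\delta f(X)}{2Z}\Big)dt' .$$

By (11) and the inequality $d^{4/3}T\le dT^{3/4}+d^2T^{3/2}$,

$$\max_{[0,T]}|X-Y|\le C\big(dT^{3/4}+d^2T^{3/2}\big).\tag{18}$$

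We have $Y(t)-X_0\ge(v-v_c)t$. For $1/d\le t=T\le\eta d^{-2}$, the right side of (18) is at most $C(d^{1/4}+\eta^{1/2})\,d\,t$. This proves the lower bound in (b) for small $\eta$ and $d$.

For $T\le d^{-4/3}$, the right side of (18) is $O(dT^{3/4})$. Therefore, on $[0,T]$,

$$\frac{\dot Y}{v-\delta f(Y)/2Z}=\frac{v-\delta f(X)/2Z}{v-\delta f(Y)/2Z}=1+O(dT^{3/4}).$$

By periodicity, the integral of the left side over $[0,T]$ is $\tau\,(Y(T)-X_0)/\Lambda+O(\tau)$. Together with (18), this gives (9). ∎

For some widths $\max f=2$. One example is $L=\Phi^{-1}(\pi/N)$, where $f(0)=-2$. Then $v_c=|\delta|/Z$, and (c) extends transmission above $v_c$ to all times. Since $Z/(2P)\to1$ as $P\to\infty$, part (a) for these widths also shows that the numerical factor $1/2$ in (7) cannot be reduced.

## V. Concluding remarks

The stability of a static MsG train at a rectangular barrier is determined by the types of its ends, the sign of $w$ and the monotonicity of the outgoing pressure. Every barrier holds stable kink trains over an open interval of pressure differences.

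A moving train loses momentum at a weak barrier by emitting sound in both directions. This produces the friction coefficient $2Z$ in a conservative system. The critical velocity (8) is reached when the friction force $2Zv$ equals the largest pinning force.

Three questions remain open. We have not proved that a slow train stays pinned beyond times of order $\delta^{-2}$. The exact flux (9) is established only for $|\delta|^{-1}\ll t\ll|\delta|^{-4/3}$. For strong barriers, Theorem 3 gives a sufficient speed for transmission but does not identify a threshold.
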